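\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarka}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The boundary of the power weight type set]{Spherical maximal functions on the boundary of the power weight type set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove endpoint $L^p(|x|^\alpha)$ estimates for spherical maximal functions with arbitrary dilation sets. For $\alpha>0$ we characterize strong and weak type, apart from a logarithmic case where we treat local operators in dimension $d\ge3$. For $\alpha\le0$ and $p<2$ we characterize restricted weak type and, above the critical exponent, find the best possible condition on covering numbers for strong type. A refinement gives necessary and sufficient conditions for all convex sequences, and settles a weak type problem at $p=\frac d{d-1}$ left open by Seeger, Tao and Wright.
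\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$. Denote by $\sigma$ the rotation invariant probability measure on $S^{d-1}$ and by $\sigma_t$ its image under $\theta\mapsto t\theta$. To a nonempty set $\cE\subset(0,\infty)$ we attach the maximal operator
\[
\cM_\cE f(x)=\sup_{t\in\cE}|A_tf(x)|,\qquad A_tf=f*\sigma_t,
\]
defined initially on continuous functions. We ask when it is bounded on $L^p(w_\alpha)$, where $w_\alpha(x)=|x|^\alpha$. Weak type and restricted weak type refer to the measure $w_\alpha\,dx$. We call $\cE$ \emph{local} if it lies in a compact subset of $(0,\infty)$.

For $\cE=(0,\infty)$ and $\alpha=0$ the answer is $p>\frac d{d-1}$, by Stein \cite{Stein} and Bourgain \cite{B86}. Duoandikoetxea and Vega \cite{DV} extended this to $1-d<\alpha<(d-1)p-d$. The endpoint $\alpha=1-d$ was obtained by Lee \cite{Lee} for $p\ge2$, and in the full range by Fraccaroli, Lee, Lei, Roos and Seeger \cite{FLLRS} and by Basak, Choudhary, Shen and Spector \cite{BCSS}.

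For general $\cE$ one needs covering numbers. Let $N(F,\delta)$ be the least number of closed intervals of length $\delta$ which cover $F$. Put $\cE_m=2^{-m}\cE\cap[1,2)$ for $m\in\Z$, and
\[
\cN_\cE(k,j)=\sup_m\sup_{|I|=2^{-k}}N(\cE_m\cap I,2^{-j}),\qquad 0\le k\le j .
\]
Let $\beta$ be the infimum of all $\eta$ with $\cN_\cE(0,j)=O(2^{j\eta})$, and $p_\beta=1+\frac\beta{d-1}$. Seeger, Wainger and Wright \cite{SWW95} showed that $\cM_\cE$ is bounded on unweighted $L^p$ for $p>p_\beta$ and unbounded for $p<p_\beta$. Throughout we write
\[
s=(d-1)(p-1),\qquad \Lambda_{k,j}=2^{-(j-k)s}\,2^{-k(\alpha+d-1)}\,\cN_\cE(k,j).
\]
Following partial results in \cite{DS}, Fraccaroli, Roos and Seeger \cite{FRS} found the closure of the type set. For $p>p_\beta$ the admissible $\alpha$ form an interval with endpoints
\[
L(p)=\inf\{\alpha:\sup\nolimits_{k,j}\Lambda_{k,j}<\infty\},\qquad U(p)=s-\beta .
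\]

The boundary was taken up in \cite{FLLRS}. That paper includes the point $\alpha=1-d$ when $s$ exceeds the Assouad dimension, and it analyzes the sequences $E^\mu=\{1+n^{-\mu}\}$. It raises two questions for general sets. Is the obvious necessary condition $N(E,\delta)\lesssim\delta^{\alpha-s}$ sufficient at $\alpha=U(p)$? When is $\sup\Lambda_{k,j}<\infty$ sufficient at $\alpha=L(p)$? These are the questions addressed here.

\subsection*{The lower boundary}
For $p>\frac d{d-1}$ the lower boundary is settled by the results just quoted, so we take $p<2$.

\begin{thm}\label{thm:lower}
Let $1<p<2$, $\alpha\le0$, and let $\cE\subset(0,\infty)$ be nonempty.

\emph{(i)} $\cM_\cE$ is of restricted weak type on $L^p(w_\alpha)$ if and only if $\sup_{k,j}\Lambda_{k,j}<\infty$.

\emph{(ii)} If $p>p_\beta$, the following are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\sup_k\sum_{j\ge k}\Lambda_{k,j}^{1/(p-1)}<\infty$.
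\item[(b)] $\cM_\cF$ is bounded on $L^p(w_\alpha)$ for every $\cF$ with $\cN_\cF\approx\cN_\cE$.
\item[(c)] $\cM_\cF$ is of weak type on $L^p(w_\alpha)$ for every such $\cF$.
\end{itemize}
\end{thm}

Thus (a) is the exact condition under which the covering numbers guarantee boundedness. It requires no summability in $k$. It holds for $\alpha=1-d$ when $s$ exceeds the Assouad dimension, so that it contains the theorem of \cite{FLLRS} for $p<2$. It also holds on the open segment between any two points $(p_0,\alpha_0)$, $(p_1,\alpha_1)$ with $p_0\ne p_1$ at which $\sup\Lambda_{k,j}<\infty$. Indeed, on that segment $\Lambda_{k,j}\lesssim2^{-\eps|j-j_k|}$ for suitable real $j_k$.

Individual sets can do better than their covering numbers predict. We shall deduce (b) from a criterion which sees the position of the intervals as well. Dyadic intervals are half open.

\begin{thm}\label{thm:tree}
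Let $1<p<2$, $\alpha\le0$ and $E\subset[1,2)$. Suppose that for each dyadic $I\subset[1,2)$, $|I|=2^{-k}$, there are numbers $\omega_I(J)>0$, indexed by the dyadic $J\subset I$ which meet $E$, such that
\begin{align}
\sum_{|J|=2^{-k-n}}\omega_I(J)^{-1}&\le A\,2^{ns}\,2^{k(\alpha+d-1)}&&\text{for }n\ge0,\label{eq:level}\\
\sum_{J\ni t}\omega_I(J)^{1/(p-1)}&\le1&&\text{for }t\in E\cap I.\label{eq:branch}
\end{align}
Then $\cM_E$ is bounded on $L^p(w_\alpha)$, with norm $O(A^{1/p})$.
\end{thm}

For $\alpha=0$, and $\omega_I(J)$ depending only on $|J|$, this is an estimate from \cite{SWW95}. The dependence on the position of $J$ plays the role of the regularity hypothesis of Seeger, Tao and Wright \cite{STW}.

\subsection*{Convex sequences}
A finite or infinite monotone sequence is called \emph{convex} if the distances between consecutive terms are nonincreasing. Put
\[
\eps_n=1\ \text{ if }p<\tfrac d{d-1},\qquad \eps_n=(1+n)^{1-p}\ \text{ if }p=\tfrac d{d-1}.
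\]

\begin{thm}\label{thm:convex}
Let $1<p\le\frac d{d-1}$, $p<2$, $\alpha\le0$, and suppose that every nonempty $\cE_m$ is a convex sequence. Then $\cM_\cE$ is of weak type on $L^p(w_\alpha)$ if and only if
\begin{equation}\label{eq:convex}
\sup_{k,j}\,\Lambda_{k,j}/\eps_{j-k}<\infty .
\end{equation}
For local $\cE$, \eqref{eq:convex} is also equivalent to boundedness on $L^p(w_\alpha)$.
\end{thm}

This decides two cases that had been left open. The first is $E^\mu$ at $p=p_\beta$, $\alpha=1-d+\beta$, where $\beta=\frac1{\mu+1}$; see \cite{FLLRS}. There $\Lambda_{k,j}\le2^{-j\beta}\cN_{E^\mu}(0,j)\lesssim1$, so the operator is bounded. The second is unweighted. For $d\ge3$ and
\[
\cE=\big\{2^m\big(1+(\log(2+\nu))^{-1/(d-1)}\big):m\in\Z,\ \nu\ge1\big\}
\]
we have $\cN_\cE(0,j)\approx2^j(1+j)^{-1/(d-1)}$, so $\cM_\cE$ is of weak type $(\frac d{d-1},\frac d{d-1})$. This is the case which remained undecided in \cite[Theorem 1.1]{STW}, because the hypothesis of \cite[Theorem IV]{STW} has an additional factor $\log\log\frac1\delta$.

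\subsection*{The upper boundary}
Put $b=s-\alpha$. For $\alpha>0$, the operator $\cM_\cE$ is always bounded if $b>1$, by \cite{DV}, and never if $b<0$.

\begin{thm}\label{thm:upper}
Let $1<p<\infty$ and $\alpha>0$.

\emph{(i)} If $0\le b<1$, then $\cM_\cE$ is bounded on $L^p(w_\alpha)$ if and only if
\begin{equation}\label{eq:sum}
\sup_{\ell\in\Z}\sum_{n\ge0}2^{-nb}N(\cE_{\ell+n},2^{-n})<\infty .
\end{equation}

\emph{(ii)} If $0\le b<1$, then $\cM_\cE$ is of weak type on $L^p(w_\alpha)$ if and only if $\cN_\cE(0,n)=O(2^{nb})$.

\emph{(iii)} If $b=1$, $d\ge3$ and $\cE$ is local, then $\cM_\cE$ is bounded on $L^p(w_\alpha)$ if and only if $\cN_\cE(0,n)=O(2^n(1+n)^{1-p})$.
\end{thm}

For local sets the conditions in (i) and (ii) coincide. So the first question of \cite{FLLRS} has an affirmative answer whenever $\alpha>0$ and $b<1$.

\subsection*{What is not proved}
For $\alpha=0$ and $p=p_\beta$ it is conjectured that the conditions found for radial functions in \cite{SWW97} suffice for all functions and all sets; see \cite[\S3]{RS}. We do not settle this conjecture. Theorem \ref{thm:convex} confirms it for convex sequences, but Theorem \ref{thm:tree} does not apply to self-similar Cantor sets at $p=p_\beta$. The cases $p=d=2$ with $\alpha\le0$, and $b=1$ with $d=2$ or nonlocal $\cE$, are also not treated.

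\subsection*{Methods}
We work with the adjoint of the linearized operator. Its pieces are essentially constant on thin spherical caps, and their averages over thicker or wider caps are smaller. This lets us add the pieces in $\ell^{p'}$, first in the radial and then in the angular variable. The use of such local averages to sum frequency pieces comes from Pramanik, Rogers and Seeger \cite{PRS}. The lower bounds combine the nested caps of \cite{FRS,FLLRS} with two Cantor sets whose sum is an interval. Such a pair was used in \cite[\S8.2]{STW} against a modified maximal operator.

\section{Upper bounds for $\alpha\le0$}

By monotone convergence it suffices to prove all upper bounds, with uniform constants, for finite subsets of $\cE$. We may then replace the supremum by $A_{t(x)}f(x)$, where $t(\cdot)$ is measurable and takes finitely many values. We write $q=p'$, so that $s(q-1)=d-1$.

The first lemma is a variant of \cite[Lemma 4]{DS}. The word \emph{type} in it stands for any one of strong, weak and restricted weak type.

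\begin{lemma}\label{lem:reduction}
Let $\alpha<0$. Suppose that $\cM_\cE$ is of a given type on unweighted $L^p$, and that the operators $\one_{\{|x|\le1/16\}}\cM_{\cE_m}$ are of the same type from $L^p$ to $L^p(w_\alpha)$, uniformly in $m$. Then $\cM_\cE$ is of that type on $L^p(w_\alpha)$.
\end{lemma}

\begin{proof}
If $2^\ell\le|x|<2^{\ell+1}$, the averages with $t\le32|x|$ involve only the values of $f$ on $\{|y|\le2^{\ell+7}\}$. Apply the unweighted inequality on each of these shells and use
\[
\sum_\ell2^{\ell\alpha}\int_{|y|\le2^{\ell+7}}|f|^p\lesssim\int|f|^pw_\alpha .
\]
If $t>32|x|$ and $2^m\le t<2^{m+1}$, then $|x|\le2^m/16$, and the average involves only the shell $2^{m-1}\le|y|\le3\cdot2^m$. Apply the second hypothesis, rescaled, and sum over these boundedly overlapping shells. In both cases we add $p$-th powers of norms for strong type, and measures of level sets for the other two types.
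\end{proof}

Fix a radial $\phi\in C_c^\infty(B(0,\frac12))$ with $\widehat\phi(\xi)=1+O(|\xi|^d)$, and let $\phi_j=2^{jd}\phi(2^j\cdot)$. For $1\le t\le2$ and $k\ge0$ put
\[
K^{k,k}_t=\sigma_t*\phi_k,\qquad K^{k,j}_t=\sigma_t*(\phi_j-\phi_{j-1})\quad(j>k),
\]
so that $\sigma_t=\sum_{j\ge k}K_t^{k,j}$. These kernels are radial and supported where $||z|-t|\le2^{-j}$. They satisfy
\begin{equation}\label{eq:kernel}
|\partial_{z,t}^\gamma K_t^{k,j}(z)|\lesssim2^{j(1+|\gamma|)} .
\end{equation}
If $j>k$ or $k=0$, the decay of $\widehat\sigma$ shows that the Fourier transform in $z$ of $\partial^\gamma_{z,t}K^{k,j}_t$ is $O(2^{j(|\gamma|-(d-1)/2)})$. Define
\[
T^{k,j}g(y)=\int g(x)K^{k,j}_{t(x)}(x-y)\,dx .
\]
Let $J$ be an interval of length $2^{-j}$ and suppose that $t(x)\in J$ wherever $g(x)\neq0$. If $j=k>0$, suppose also that $g$ is supported in $B(0,2^{-k})$. Then
\begin{equation}\label{eq:L2}
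\|\partial^\gamma T^{k,j}g\|_2\lesssim2^{j(|\gamma|-(d-1)/2)}\|g\|_2 .
\end{equation}
For $j>k$ or $k=0$, write $K_{t(x)}=K_{\inf J}+\int_J\one_{\{t<t(x)\}}\partial_tK_t\,dt$ and use the theorems of Minkowski and Plancherel. For $j=k>0$, use \eqref{eq:kernel} and Schur's test.

The summation of the pieces rests on a form of Garsia's lemma \cite{Garsia}.

\begin{lemma}\label{lem:Garsia}
Let $\E_i$, $i\ge i_0$, be the conditional expectations of an increasing filtration. Let $U_i=\E_iU_i$ be finitely many nonnegative functions in $L^q$. Then
\[
\Big\|\sum_iU_i\Big\|_q\le q\sum_{\kappa\ge0}\Big(\sum_{i\ge i_0+\kappa}\|\E_{i-\kappa}U_i\|_q^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
With $S_i=\sum_{i'\le i}U_{i'}$ and $S=\sum_iU_i$ we have
\[
S^q\le q\sum_iU_iS_i^{q-1}=q\sum_i\big(S_i^{q-1}-S_{i-1}^{q-1}\big)\sum_{\kappa\ge0}U_{i+\kappa}.
\]
After integration, $U_{i+\kappa}$ may be replaced by $\E_iU_{i+\kappa}$. Hence $\int S^q\le q\int S^{q-1}\sum_\kappa\sup_i\E_iU_{i+\kappa}$. Now use H\"older's inequality and bound the supremum by the $\ell^q$ norm.
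\end{proof}

Let $\Omega_k=\{2^{-k-1}<|x|\le2^{-k}\}$. For a set $\cS$ of nonnegative integers define
\[
\mathcal A^\cS f(x)=\sum_{k\ge4}\one_{\Omega_k}(x)\sum_{n\in\cS}K^{k,k+n}_{t(x)}*f(x).
\]

\begin{proposition}\label{prop:main}
Let $1<p<2$, $\alpha\le0$ and $t(x)\in E\subset[1,2)$. Suppose that the numbers $\omega_I(J)$ satisfy \eqref{eq:level} and
\begin{equation}\label{eq:slow}
\omega_I(J)\ge(|J|/|J'|)^{s/2}\,\omega_I(J')\qquad\text{for }J\subset J'\subset I .
\end{equation}
Let $\Sigma$ be the supremum over $I$ and $t\in E\cap I$ of $\sum\omega_I(J)^{q-1}$, the sum being taken over those $J\ni t$ with $\log_2(|I|/|J|)\in\cS$. Then
\[
\|\mathcal A^\cS f\|_{L^p(w_\alpha)}\lesssim A^{1/p}\Sigma^{1/q}\|f\|_p .
\]
\end{proposition}

\begin{proof}
By duality it suffices to show, for $g_k$ supported in $\Omega_k$, that
\begin{equation}\label{eq:dual}
\Big\|\sum_{k,j}2^{-k\alpha/p}\,T^{k,j}g_k\Big\|_q^q\lesssim A^{q-1}\Sigma\sum_k\|g_k\|_q^q ,
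\end{equation}
where the sum runs over any finite set of pairs with $k\ge4$ and $j-k\in\cS$.

The functions $T^{k,j}g_k$ are supported in $\{y=r\theta:\frac12\le r<3\}$, where we use the measure $dr\,d\sigma(\theta)$. Choose nested partitions $\mathcal Q_n$, $n\ge0$, of $S^{d-1}$ into cells of diameter $\approx2^{-n}$ and measure $\approx2^{-n(d-1)}$. For instance, project radially the dyadic subdivisions of the faces of a cube. Let $\E_j$ denote averaging in $r$ over dyadic intervals of length $2^{-j}$, and let $\E'_n$ denote averaging in $\theta$ over the cells of $\mathcal Q_n$. The product of such an interval with a cell of $\mathcal Q_{j-k}$ will be called a \emph{$(k,j)$-box}. Let $U^{k,j}g(y)$ be the supremum of $|T^{k,j}g|$ over the $(k,j)$-box containing $y$.

Fix $k$ and $j=k+n$, and let $g$ be supported in $\Omega_k$. Write $U=U^{k,j}$ and $B=A2^{ns}2^{k(\alpha+d-1)}$. Put $\omega_{k,j}(x)=\omega_I(J)$, where $I$ and $J$ are the dyadic intervals of lengths $2^{-k}$ and $2^{-j}$ which contain $t(x)$. We claim that for some $\eps>0$, and all $0\le\kappa\le j-4$ and $0\le\tau\le n$,
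\begin{equation}\label{eq:claim}
\|\E_{j-\kappa}\E'_{n-\tau}Ug\|_q^q\lesssim2^{-\eps(\kappa+\tau)}A^{q-1}2^{k\alpha(q-1)}\int\omega_{k,j}^{q-1}|g|^q .
\end{equation}

Assume this for the moment. Apply Lemma \ref{lem:Garsia} with the filtration $\E_j$ to the functions $V_j=\sum_k2^{-k\alpha/p}U^{k,j}g_k$. Apply it again, with the filtration $\E'_n$, to each of the sums $\E_{j-\kappa}V_j$, whose terms we index by $n=j-k$. The norm in \eqref{eq:dual} is then at most a constant times
\[
\sum_{\kappa,\tau\ge0}\Big(\sum_{k,j}2^{-k\alpha(q-1)}\big\|\E_{j-\kappa}\E'_{j-k-\tau}U^{k,j}g_k\big\|_q^q\Big)^{1/q},
\]
where the inner sum is restricted to $\kappa\le j-4$ and $\tau\le j-k$. Since $\sum_j\omega_{k,j}^{q-1}\le\Sigma$, \eqref{eq:dual} follows. We prove \eqref{eq:claim} by interpolation.

\smallskip
\emph{The $L^2$ bound.} Let $X$ be one of the vector fields $y_a\partial_b-y_b\partial_a$. As the kernels are radial, $X$ acts on $K(x-y)$ as minus the same vector field in the variable $x$. Therefore a product of $h$ such fields, applied to $T^{k,j}g$, is a finite sum of terms $\partial^\gamma T^{k,j}(Pg)$, with $|\gamma|\le h$ and $P$ a homogeneous polynomial of degree $|\gamma|$. On $\Omega_k$ we have $|P|\lesssim2^{-k|\gamma|}$. Let $g_J=g\one_{\{t(x)\in J\}}$. By \eqref{eq:L2}, any fixed product of the operators $2^{-n}X$ and $2^{-j}\partial_r$ maps $T^{k,j}g_J$ to a function of $L^2$ norm $O(2^{-j(d-1)/2}\|g_J\|_2)$. The Sobolev embedding theorem, applied on a neighborhood of each rescaled box, gives
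\[
\|Ug_J\|_2^2\lesssim2^{-j(d-1)}\|g_J\|_2^2 .
\]
Now $Ug_J(y)=0$ unless $\dist(|y|,J)\lesssim2^{-k}$. So for each $y$ only the $J$ from $O(1)$ intervals $I$ contribute. The Cauchy--Schwarz inequality and \eqref{eq:level} yield
\begin{equation}\label{eq:two}
\|Ug\|_2^2\lesssim B\sum_J\omega_I(J)\|Ug_J\|_2^2\lesssim2^{-j(d-1)}B\int\omega_{k,j}|g|^2 .
\end{equation}

\smallskip
\emph{The $L^\infty$ bound for radial averages.} Assume now that $\omega_{k,j}|g|\le1$. For a fixed large $C$ put
\[
H_\kappa(y)=2^{j-\kappa}\int_{||x-y|-t(x)|\le C2^{\kappa-j}}|g(x)|\,dx .
\]
For $x\in\Omega_k$, the distance $|x-y|$ varies by $O(2^{-j})$ as $y$ ranges over a box. Hence \eqref{eq:kernel} gives $Ug\lesssim H_0$. Since $\partial_r|x-r\theta|\approx1$, we also get $\E_{j-\kappa}Ug\lesssim H_\kappa$, after increasing $C$. With $\delta=\frac14\min\{1,s\}$ we claim that
\begin{equation}\label{eq:radial}
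H_\kappa\lesssim2^{-2\delta\kappa}2^{-k(d-1)}B .
\end{equation}

Suppose that $\kappa\le n$. Sort the points $x$ according to the dyadic interval $J'$ of length $2^{\kappa-j}$ which contains $t(x)$. Again only $O(1)$ intervals $I$ occur. For each $J'$ the relevant $x$ form a set of measure $O(2^{\kappa-j}2^{-k(d-1)})$, on which $|g|\le2^{\kappa s/2}\omega_I(J')^{-1}$ by \eqref{eq:slow}. By \eqref{eq:level} the sum of the $\omega_I(J')^{-1}$ is $O(2^{-\kappa s}B)$. This gives \eqref{eq:radial}.

If $\kappa>n$, we use $|g|\le2^{ns/2}\omega_I(I)^{-1}\le2^{-ns/2}B$ and $|\Omega_k|\lesssim2^{-kd}$. These give $H_\kappa\lesssim2^{n-\kappa}2^{-ns/2}2^{-k(d-1)}B$, which again implies \eqref{eq:radial}.

\smallskip
\emph{The $L^\infty$ bound for angular averages.} Under the same assumption on $g$ we show that
\begin{equation}\label{eq:angular}
\E'_{n-\tau}Ug\lesssim2^{-\delta\tau}2^{-k(d-1)}B\qquad\text{for }\tau\le n/2 .
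\end{equation}
As $\E'_{n-\tau}=\E'_{n-\tau}\E'_{n-\lfloor\tau/2\rfloor}$, the same bound with $\delta/2$ then holds for all $\tau\le n$.

By \eqref{eq:radial} with $\kappa=0$ we may assume that $\tau$ is large. Fix $r$, a cell $Q\in\mathcal Q_{n-\tau}$ and $\theta_0\in Q$. Let $x^\perp$ be the component of $x$ orthogonal to $\theta_0$, and let $\lambda=2^{-\delta\tau}$. Note that $\operatorname{diam}Q\lesssim2^{-\tau}\ll\lambda$. We split the integral defining $H_0(r\theta)$, $\theta\in Q$, into two parts.

In the part with $|x^\perp|\le\lambda2^{-k}$, the set of $x$ belonging to a given $J$ has measure $O(2^{-j}(\lambda2^{-k})^{d-1})$. This part is therefore $O(\lambda^{d-1}2^{-k(d-1)}B)$.

If $|x^\perp|>\lambda2^{-k}$, the derivative of $\theta\mapsto|x-r\theta|$ in the direction of $x^\perp$ has size $\gtrsim\lambda2^{-k}$ on a cap containing $Q$. So the proportion of $\theta\in Q$ with $||x-r\theta|-t(x)|\lesssim2^{-j}$ is at most a constant times
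\[
\frac{2^{-j}}{\lambda2^{-k}\,2^{\tau-n}}=\lambda^{-1}2^{-\tau}.
\]
It is zero unless $||x-r\theta_0|-t(x)|\lesssim2^{\tau-j}$. Thus the average over $Q$ of the second part is $O(\lambda^{-1}H_\tau(r\theta_0))$. Now \eqref{eq:angular} follows from \eqref{eq:radial}.

\smallskip
\emph{Interpolation.} The operators $\E_{j-\kappa}$ and $\E'_{n-\tau}$ commute and are contractions on $L^2$ and $L^\infty$. Hence for general $g$,
\[
\|\E_{j-\kappa}\E'_{n-\tau}Ug\|_\infty\lesssim2^{-\delta(\kappa+\tau)/4}\,2^{-k(d-1)}B\,\|\omega_{k,j}g\|_\infty .
\]
Regard this and \eqref{eq:two} as bounds for a sublinear operator acting on $\omega_{k,j}g$, with respect to the measure $\omega_{k,j}^{-1}dx$. Since $2<q<\infty$, the Marcinkiewicz theorem gives \eqref{eq:claim}, in view of
\[
2^{-j(d-1)}B\,\big(2^{-k(d-1)}B\big)^{q-2}=A^{q-1}2^{k\alpha(q-1)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
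Replace $\omega_I(J)$ by the maximum of $(|J|/|J'|)^{s/2}\omega_I(J')$ over $J\subset J'\subset I$. This preserves \eqref{eq:level}, enlarges the sum in \eqref{eq:branch} by a bounded factor, and ensures \eqref{eq:slow}. Proposition \ref{prop:main}, with $\cS$ the set of all $n\ge0$, gives
\begin{equation}\label{eq:near}
\int_{|x|\le1/16}|\cM_Ef|^pw_\alpha\,dx\lesssim A\int_{|y|\le3}|f|^p\,dy .
\end{equation}
Since $w_\alpha\ge1$ on the left, translation invariance shows that $\cM_E$ is bounded on unweighted $L^p$, with norm $O(A^{1/p})$. For $\alpha<0$ we conclude by Lemma \ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:lower}]
Assume (a) in part (ii). Let $\cN_\cF\approx\cN_\cE$ and $A_0=\sup_k(\sum_j\Lambda_{k,j}^{q-1})^{p-1}$. For $|I|=2^{-k}$ and $|J|=2^{-j}$ put $\omega_I(J)=\Lambda_{k,j}/A_0$. Then \eqref{eq:level} and \eqref{eq:branch} hold for every $\cF_m$, with $A\approx A_0$. So \eqref{eq:near} holds for these sets uniformly in $m$. As $p>p_\beta$, the operator $\cM_\cF$ is bounded on unweighted $L^p$ by \cite{SWW95}, and Lemma \ref{lem:reduction} gives (b). Clearly (b) implies (c).

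For (i) let $\sup\Lambda_{k,j}<\infty$. Take $\tilde p\in(1,2)$ close to $p$ and put $\tilde s=(d-1)(\tilde p-1)$. For $E=\cE_m$ the numbers $\omega_I(J)=(|I|/|J|)^{s-\tilde s}$ satisfy \eqref{eq:level} and \eqref{eq:slow} with $\tilde s$ in place of $s$. Proposition \ref{prop:main} gives
\[
\|\mathcal A^{\{n\}}\|_{L^{\tilde p}\to L^{\tilde p}(w_\alpha)}\lesssim2^{n(s-\tilde s)/\tilde p}=2^{n(d-1)p(1/\tilde p-1/p)} .
\]
We use this for one $\tilde p<p$ and one $\tilde p>p$. Bourgain's interpolation argument \cite{B85} shows that $\sum_n\mathcal A^{\{n\}}$ maps $L^{p,1}$ to $L^{p,\infty}(w_\alpha)$. Also $\cN_\cE(0,j)\lesssim2^{js}$, which implies the unweighted restricted weak type inequality for $\cM_\cE$, by \cite[Proposition 1.4]{STW} if $p\le\frac d{d-1}$ and by \cite{Stein} otherwise. Lemma \ref{lem:reduction} finishes the proof.
\end{proof}

\section{Lower bounds for $\alpha\le0$}

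Write $x=(x',x_d)$ and $\psi_{x'}(t)=\sqrt{t^2-|x'|^2}$. Let $k_0$ be a large constant.

\begin{lemma}\label{lem:caps}
Let $\alpha\le0$, $k\ge k_0$, $L\ge0$, $F\subset[1,2)$ and $Z\subset[\frac34,2]$. Put $v_i=2^{i(s-1)}N(Z,2^{-k-i})$ and
\[
X=\big\{x:\ |x|\le10\cdot2^{-k},\ \dist(x_d+\psi_{x'}(t),Z)\le2^{-k-L}\text{ for some }t\in F\big\}.
\]
Then the $p$-th powers of the weak type norm and of the restricted weak type norm of $\cM_F$ on $L^p(w_\alpha)$ are, respectively,
\[
\gtrsim2^{k(1-\alpha)}|X|\Big(\sum_{i=0}^Lv_i^{-1/(p-1)}\Big)^{p-1}\qquad\text{and}\qquad\gtrsim2^{k(1-\alpha)}|X|\,v_L^{-1}.
\]
\end{lemma}

\begin{proof}
For $|x|\le10\cdot2^{-k}$ the sphere $|y-x|=t$ consists of the points $\rho(\theta)\theta$, where
\[
\rho(\theta)=x\cdot\theta+\sqrt{t^2-|x|^2+(x\cdot\theta)^2}.
\]
Its surface measure is comparable to $d\sigma(\theta)$. Moreover $|\nabla\rho|\lesssim2^{-k}$ and $\rho(e_d)=x_d+\psi_{x'}(t)$. Let $f_i$ be the characteristic function of
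\[
\{r\theta:\ 2^{-i-1}<|\theta-e_d|<2^{-i},\ \dist(r,Z)<C2^{-k-i}\},
\]
with $C$ large. These sets are disjoint, $w_\alpha\approx1$ on them, and
\[
\|2^{i(d-1)}f_i\|_p^p\lesssim2^{-k}v_i .
\]
If $x\in X$, with corresponding radius $t$, then $A_tf_i(x)\gtrsim2^{-i(d-1)}$ for all $i\le L$. Also $w_\alpha\gtrsim2^{-k\alpha}$ on $X$. Testing on $\sum_{i\le L}v_i^{-1/(p-1)}2^{i(d-1)}f_i$ gives the first bound, and testing on $f_L$ gives the second.
\end{proof}

First let $F=\cE_m\cap I$ with $|I|=2^{-k}$, let $Z$ consist of one point of $F$, and let $L=j-k$. Since $\psi_{x'}'\ge1$, integration over $|x'|\le2^{-k}$ gives
\[
|X|\gtrsim2^{-k(d-1)}2^{-j}N(F,2^{-j}).
\]
By dilation invariance, restricted weak type forces $\sup\Lambda_{k,j}<\infty$. If $s=1$ then $v_i=1$, and weak type forces $\sup(1+j-k)^{p-1}\Lambda_{k,j}<\infty$. The values $k<k_0$ are covered by subdividing $I$. This proves the necessity statements in Theorem \ref{thm:lower} (i) and Theorem \ref{thm:convex}.

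Next we choose $Z$ so that $X$ fills a fixed proportion of the ball.

\begin{proposition}\label{prop:digits}
Let $\alpha\le0$ and suppose that
\begin{equation}\label{eq:diverge}
\sup_k\sum_{k\le j\le k+2^k}\Lambda_{k,j}^{1/(p-1)}=\infty .
\end{equation}
Then there is a set $\cF$ with $\cN_\cE\le\cN_\cF\le5\cN_\cE$ such that $\cM_\cF$ is not of weak type on $L^p(w_\alpha)$.
\end{proposition}

\begin{proof}
Write $\cN=\cN_\cE$. Fix $k\ge k_0$, and let $L=2^k$ and $h_i=\lfloor\log_2\cN(k,k+i)\rfloor$. Then $h_0=0$ and $h_i-h_{i-1}\in\{0,1\}$. Let $S=\{1\le i\le L:h_i>h_{i-1}\}$. Let $D$ be the set of all sums $\sum_{i\in S}a_i2^{-i}$ with $a_i\in\{0,1\}$. Define $D'$ in the same way, using $\{1,\dots,L\}\setminus S$. Put
\[
F_k=1+2^{-k}D,\qquad Z=1-2^{-k}D' .
\]
If $k\le k'\le j$ and $|I|=2^{-k'}$, then
\[
N(F_k\cap I,2^{-j})\le2\cdot2^{h_{j-k}-h_{k'-k}}\le4\,\frac{\cN(k,j)}{\cN(k,k')}\le4\cN(k',j).
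\]
The final bound also holds for $k'<k$, since $\cN$ is nonincreasing in its first argument. Hence $\cF=\cE\cup\bigcup_{k\ge k_0}2^kF_k$ has the required covering numbers.

We apply Lemma \ref{lem:caps} to $F_k$ and $Z$. For $i\le L$ we have $N(Z,2^{-k-i})\le2^{i-h_i}$, so that $v_i\le2^{is+1}/\cN(k,k+i)$. It remains to show that $|X|\gtrsim2^{-kd}$. The lemma then bounds the $p$-th power of the weak type norm of $\cM_{F_k}$ from below by a constant times $(\sum_{i\le L}\Lambda_{k,k+i}^{1/(p-1)})^{p-1}$, which is unbounded in $k$.

Fix $|x'|\le2^{-k}$ and write
\[
\psi_{x'}(1+2^{-k}a)=\psi_{x'}(1)+2^{-k}(a+\varphi(a)),\qquad0\le a\le1 .
\]
Then $\varphi(0)=0$ and $|\varphi'|\lesssim4^{-k}$. Each number $\nu2^{-L}$, $0\le\nu<2^L$, can be written uniquely as $a_\nu+a_\nu'$ with $a_\nu\in D$ and $a'_\nu\in D'$. The point $x$ belongs to $X$ whenever $2^k(1-\psi_{x'}(1)-x_d)$ lies in one of the intervals
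\[
\big[\nu2^{-L}+\varphi(a_\nu),\ (\nu+1)2^{-L}+\varphi(a_\nu)\big].
\]
There are $2^{i-1}$ values of $\nu$ for which $\nu2^{-L}$ and $(\nu+1)2^{-L}$ first differ in the $i$-th binary digit. For these, $|a_{\nu+1}-a_\nu|\le2^{1-i}$. Thus the jumps from the end of each interval to the start of the next have total length
\[
\sum_\nu|\varphi(a_{\nu+1})-\varphi(a_\nu)|\lesssim L4^{-k}=2^{-k}.
\]
The first interval starts at $0$ and the last ends at $1+O(4^{-k})$. So the union has measure at least $\frac12$, and integration in $x'$ gives $|X|\gtrsim2^{-kd}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, concluded]
If $p>p_\beta$, then $\Lambda_{k,j}\lesssim2^{Ck}2^{-\eps(j-k)}$ for some $C,\eps>0$. The terms with $j>k+2^k$ in (a) therefore have a uniformly bounded sum. So if (a) fails, \eqref{eq:diverge} holds, and (c) fails.
\end{proof}

\begin{remarka}
Take $\cE=E^\mu$, $p=p_\beta$ and $\alpha=1-d+\beta$. Then $\Lambda_{k,j}\approx1$ for $j\ge Ck$, so that \eqref{eq:diverge} holds. By Theorem \ref{thm:convex}, $\cM_{E^\mu}$ is nevertheless bounded. Hence no condition on $\cN_\cE$ alone, insensitive to constant factors, can characterize strong or weak type for all $\alpha<0$.
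\end{remarka}

\section{Bounds for convex sequences}

We prove the sufficiency in Theorem \ref{thm:convex}. Let $A$ be the supremum in \eqref{eq:convex}. Constants in this section may depend on $A$.

\subsection{Choice of the weights}
Let $E=\cE_m$, let $I$ be a dyadic interval of length $2^{-k}$ which meets $E$, and put
\[
N_n=A\,\eps_n2^{ns}2^{k(\alpha+d-1)} .
\]
Then $1\le N(E\cap I,2^{-k-n})\le N_n$. The ratios $N_{n+1}/N_n$ lie in $[c,2]$ for some $c>1$. When $s=1$ this uses $d\ge3$.

\begin{lemma}\label{lem:rank}
There are numbers $\eta_I(J)>0$, indexed by the dyadic $J\subset I$ which meet $E$, such that for every $\vartheta>0$
\[
\sum_{|J|=2^{-k-n}}\eta_I(J)^{-1}\lesssim N_n,\qquad\sum_{n\ge0}\eps_n^{q-1}\eta_I(J_n(t))^\vartheta\lesssim_\vartheta1\quad(t\in E\cap I).
\]
Here $J_n(t)$ is the dyadic interval of length $2^{-k-n}$ containing $t$.
\end{lemma}

\begin{proof}
We treat decreasing sequences, the other case being symmetric. Write $E\cap I=\{t_1>t_2>\dots\}$ and $e=\inf(E\cap I)$. Let $\gamma_\nu=t_\nu-t_{\nu+1}$, with $\gamma_\nu=0$ if $t_\nu$ is the last term. Define
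\[
r_n(t_\nu)=\begin{cases}1+2^{k+n}(t_\nu-e)&\text{if }\gamma_\nu\le2^{-k-n},\\ \nu&\text{if }\gamma_\nu>2^{-k-n}.\end{cases}
\]
In the first case all gaps to the left of $t_\nu$ are at most $2^{-k-n}$. In the second, $t_1,\dots,t_\nu$ are $2^{-k-n}$-separated. In both cases $r_n(t_\nu)\lesssim N_n$.

For $|J|=2^{-k-n}$ let $r(J)$ be the infimum of $r_n$ on $E\cap J$, and put $\eta_I(J)=(r(J)/N_n)^{1/2}$. For each $R\ge1$, at most $O(R)$ of these intervals have $r(J)\le R$. Hence $\sum_Jr(J)^{-1/2}\lesssim N_n^{1/2}$, which is the first assertion.

Fix $t=t_\nu$. If $\gamma_\nu=0$ then $r_n(t)=1$, and the second assertion is clear. Otherwise let $n_*\ge0$ be the largest $n$ with $\gamma_\nu\le2^{-k-n}$. Then
\[
\frac{r_n(t)}{N_n}\lesssim\frac1{N_n}+2^{(n-n_*)(1-s)}\frac{\eps_{n_*}}{\eps_n}\quad(n\le n_*),\qquad\frac{r_n(t)}{N_n}\lesssim\frac{N_{n_*+1}}{N_n}\quad(n>n_*).
\]
If $s<1$, all the resulting series are geometric. If $s=1$, the only other series is
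\[
\sum_{n\le n_*}\frac1{1+n}\Big(\frac{1+n}{1+n_*}\Big)^{\vartheta(p-1)/2}\lesssim1 .\qedhere
\]
\end{proof}

Put $\omega_I(J)=c_0\eps_n\eta_I(J)$ for $|J|=2^{-k-n}$, with $c_0$ small. These numbers satisfy the hypotheses of Theorem \ref{thm:tree} for each $\cE_m$, uniformly in $m$. This proves the strong type inequality for local $\cE$. It also gives \eqref{eq:near} for all $\cE_m$. By Lemma \ref{lem:reduction}, only the unweighted weak type inequality remains.

\subsection{The global weak type inequality}
We now take $k=0$, so that $N_j=A\eps_j2^{js}$. Let $X$ have finite measure, let $g=\one_X$, and let $u$ be the image of $g$ under the adjoint of $f\mapsto A_{t(\cdot)}f$. It suffices to show that $\|u\|_q^q\lesssim|X|$. Since $t(\cdot)$ takes finitely many values, $u\in L^1\cap L^\infty$. By the Fefferman--Stein theorem \cite{FS} we may therefore estimate the sharp function $u^\#$ in place of $u$.

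Let $X_m=\{x\in X:2^m\le t(x)<2^{m+1}\}$, and let $u_m\ge0$ be the part of $u$ which comes from $X_m$. Decompose $u_m=\sum_{j\ge0}u_{m,j}$ using the kernels $K^{0,j}$, dilated by $2^m$. For integers $\kappa<j$ put
\[
F^\kappa_{m,j}(y)=\begin{cases}\text{the mean of $|u_{m,j}|$ over }B(y,2^{m-j+\kappa})&\text{if }\kappa\ge0,\\ 2^{m-j+\kappa}\sup_{B(y,2^{m-j})}|\nabla u_{m,j}|&\text{if }\kappa<0.\end{cases}
\]
Consider the mean oscillation of $u$ on $B(y,2^\ell)$. The $L^1$ norm of $\sum_{m\le\ell}u_m$ on this ball is at most $|X\cap B(y,2^{\ell+2})|$. For $m>\ell$, the mean oscillation of $u_{m,j}$ is $O(F^\kappa_{m,j}(y))$ with $\kappa=\ell-m+j$. Thus
\begin{equation}\label{eq:sharp}
u^\#\lesssim M_{HL}g+\sum_{\kappa\in\Z}\,\sup_\ell\sum_{j\ge0,\,j>\kappa}F^\kappa_{\ell+j-\kappa,\,j},
\end{equation}
where $M_{HL}$ is the Hardy--Littlewood maximal operator.

We need two bounds, and by scaling may verify them for $m=0$. By \eqref{eq:kernel}, for $0\le\kappa<j$,
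\[
F^\kappa_{0,j}(y)\lesssim2^{j-\kappa}\big|\{x\in X_0:||x-y|-t(x)|\lesssim2^{\kappa-j}\}\big|\lesssim N_{j-\kappa},
\]
while $F^\kappa_{0,j}\lesssim2^\kappa N_j$ for $\kappa<0$. So for some $\delta>0$,
\begin{equation}\label{eq:Finfty}
F^\kappa_{m,j}\le\mu_\kappa N_j,\qquad\mu_\kappa=C2^{-\delta|\kappa|}.
\end{equation}
Next, for $x\in X_m$ let $\eta_j(x)=\eta_{[1,2)}(J_j(2^{-m}t(x)))$, formed with $E=\cE_m$. We use \eqref{eq:L2}, the Cauchy--Schwarz inequality in $J$ and Lemma \ref{lem:rank}, and also the Sobolev embedding theorem when $\kappa<0$. This gives
\begin{equation}\label{eq:Ftwo}
\|F^\kappa_{m,j}\|_2^2\lesssim2^{-j(d-1)}N_j\int_{X_m}\eta_j\approx N_j^{2-q}\,\eps_j^{q-1}\int_{X_m}\eta_j .
\end{equation}

Suppose that $0\le F_j\le\mu N_j$, and put $H^q=\sum_j(\mu N_j)^{q-2}F_j^2$. Then
\[
F_j\le\min\{\mu N_j,\ H^{q/2}(\mu N_j)^{1-q/2}\}.
\]
Since $q>2$ and $N_j$ grows geometrically, $\sum_jF_j\lesssim H$. Apply this to the inner sum in \eqref{eq:sharp}, using \eqref{eq:Finfty}, and replace the supremum in $\ell$ by a sum. By \eqref{eq:Ftwo} and Lemma \ref{lem:rank},
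\[
\Big\|\sup_\ell\sum_jF^\kappa_{\ell+j-\kappa,j}\Big\|_q^q\lesssim\mu_\kappa^{q-2}\sum_m\int_{X_m}\sum_j\eps_j^{q-1}\eta_j\lesssim\mu_\kappa^{q-2}|X| .
\]
Summing the $q$-th roots in $\kappa$ gives $\|u^\#\|_q^q\lesssim|X|$. Theorem \ref{thm:convex} is proved.\qed

\section{Bounds for $\alpha>0$}

We prove Theorem \ref{thm:upper}, and write $w=w_\alpha$.

\subsection{Necessity}
Let $f$ be the characteristic function of $B(0,2^\ell)$, and let $n\ge2$. Then $\cM_\cE f(x)\gtrsim2^{-n(d-1)}$ whenever $|x|$ is within $2^{\ell-1}$ of $2^{\ell+n}\cE_{\ell+n}$. The set of such $x$ has $w$-measure comparable to
\[
2^{(\ell+n)(d+\alpha)}2^{-n}N(\cE_{\ell+n},2^{-n}),
\]
and these sets have bounded overlap as $n$ varies. Since $\|f\|_{L^p(w)}^p\approx2^{\ell(d+\alpha)}$, the conditions in (i) and (ii) are necessary. For (iii) one tests on $|y|^{1-d}\one_{\{\delta\le|y|\le1/2\}}$, as in \cite[\S3.4]{FLLRS}.

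\subsection{An improving estimate}
Assume the condition in (i), (ii) or (iii). Let $f\ge0$, and put
\[
f_\ell=f\one_{\{2^{\ell-1}<|y|\le2^\ell\}},\qquad c_\ell=\|f_\ell\|_{L^p(w)},\qquad F_{m,n}=\cM_{2^m\cE_m}f_{m-n}\quad(n\ge4).
\]
Then
\[
\cM_\cE f(x)\le\cM_\cE\big(f\one_{\{|y|\ge|x|/64\}}\big)(x)+\sup_m\sum_{n\ge4}F_{m,n}(x).
\]
We have $\beta\le b<s$, so $\cM_\cE$ is bounded on unweighted $L^p$ by \cite{SWW95}. As $\alpha>0$, the $p$-th power of the $L^p(w)$ norm of the first term is at most a constant times
\[
\sum_\ell2^{\ell\alpha}\int_{|y|\ge2^{\ell-6}}f^p\lesssim\|f\|^p_{L^p(w)} .
\]

The function $F_{m,n}$ is supported in $V_{m,n}=\{x:\dist(|x|,2^m\cE_m)\le2^{m-n}\}$. Fix $b'$ with $b<b'<s_0:=\min\{s,d-1\}$, which is possible in all three cases. Put
\[
\lambda_{m,n}=2^{-nb}\sup_{j\ge n}2^{-(j-n)b'}N(\cE_m,2^{-j}),\qquad W_{m,n}=2^{m(d+\alpha)-n(1-b)} .
\]

\begin{lemma}\label{lem:improving}
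There is $r>p$ such that
\[
w(V_{m,n})\lesssim\lambda_{m,n}W_{m,n},\qquad\|F_{m,n}\|_{L^r(w)}\lesssim c_{m-n}W_{m,n}^{-1/p}(\lambda_{m,n}W_{m,n})^{1/r}.
\]
\end{lemma}

\begin{proof}
By scaling let $m=0$. The first bound is immediate. Write $c=c_{-n}$, $\lambda=\lambda_{0,n}$, $W=W_{0,n}$ and $G_j=\sup_{t\in\cE_0}|K^{n,j}_t*f_{-n}|$, so that $F_{0,n}\le\sum_{j\ge n}G_j$. We have $w\approx1$ on the supports of the $G_j$. By \eqref{eq:kernel} and H\"older's inequality,
\[
\|G_j\|_\infty\lesssim2^j\|f_{-n}\|_1\lesssim2^{j-n}cW^{-1/p}.
\]
We also claim that
\begin{equation}\label{eq:Gp}
\|G_j\|_p^p\lesssim N(\cE_0,2^{-j})\,2^{-ns}2^{-(j-n)s_0}\|f_{-n}\|_p^p\lesssim2^{-(j-n)(s_0-b')}\lambda c^p .
\end{equation}
For $j=n$ this follows from the $L^\infty$ bound and the size of the support. For $j>n$, let $N=N(\cE_0,2^{-j})$ and consider the maximal operator defining $G_j$ on functions supported in $B(0,2^{-n})$. By \eqref{eq:kernel} it has norm $O(N)$ on $L^1$ and $O(2^{-n(d-1)})$ on $L^\infty$. By the dual of \eqref{eq:L2} it has norm $O(N^{1/2}2^{-j(d-1)/2})$ on $L^2$. Interpolation gives \eqref{eq:Gp}.

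Combining the two bounds, we obtain
\[
\|G_j\|_r^r\lesssim2^{(j-n)(r-p-s_0+b')}\lambda c^rW^{1-r/p}.
\]
We can sum in $j$ if $0<r-p<s_0-b'$.
\end{proof}

\subsection{Strong type}
Let $b<1$ and $\vartheta=p/r$. The sets $V_{m,n}$ decrease in $n$, and their intersection is a null set. Hence, almost everywhere,
\[
\sum_nF_{m,n}=\sum_{i\ge0}\sum_nF_{m,n}\one_{V_{m,n+i}\setminus V_{m,n+i+1}} .
\]
For fixed $i$ the terms of the inner sum have disjoint supports. H\"older's inequality and Lemma \ref{lem:improving} give
\[
\int_{V_{m,n+i}}F_{m,n}^p\,w\lesssim2^{-i(1-b)(1-\vartheta)}\,c_{m-n}^p\,\lambda_{m,n}^\vartheta\lambda_{m,n+i}^{1-\vartheta}.
\]
Condition \eqref{eq:sum} and $b'>b$ imply that $\sup_\ell\sum_n\lambda_{\ell+n,n}<\infty$. We sum over $m$ and $n$, using H\"older's inequality for each fixed $\ell=m-n$. Then we sum over $i$ by Minkowski's inequality. The result is
\[
\sum_m\Big\|\sum_nF_{m,n}\Big\|_{L^p(w)}^p\lesssim\sum_\ell c_\ell^p,
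\]
which proves (i).

In case (iii) it suffices to treat $m=0$. Here $W_{0,n}=1$ and $\lambda_{0,n}\lesssim n^{1-p}$. For $\nu\ge2$ put
\[
\widetilde F_\nu=\sum_{2^\nu\le n<2^{\nu+1}}F_{0,n},\qquad\tilde c_\nu^{\,p}=\sum_{2^\nu\le n<2^{\nu+1}}c_{-n}^p,\qquad\widetilde W_\nu=2^{-\nu(p-1)} .
\]
The functions $\widetilde F_\nu$ are supported in the decreasing sets $V_{0,2^\nu}$, of measure $O(\widetilde W_\nu)$. By Lemma \ref{lem:improving} and H\"older's inequality, $\|\widetilde F_\nu\|_{L^r(w)}\lesssim\tilde c_\nu\widetilde W_\nu^{1/r-1/p}$. Since $\widetilde W_\nu$ decays geometrically, the preceding argument gives $\|\sum_\nu\widetilde F_\nu\|^p_{L^p(w)}\lesssim\sum_\nu\tilde c_\nu^{\,p}$. This proves (iii).

\subsection{Weak type}
In case (ii) we have $\lambda_{m,n}\lesssim1$. Replace $c_\ell$ by $\sup_{\ell'}2^{-\eps|\ell-\ell'|}c_{\ell'}$, where $\eps=\frac{1-b}{2p}$. This changes $\sum c_\ell^p$ by a bounded factor. Put $h_{m,n}=c_{m-n}W_{m,n}^{-1/p}$. For fixed $m$ these numbers increase geometrically in $n$. For fixed $m-n$ they decrease geometrically in $m$.

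Given $a>0$, let $V$ be the union of the $V_{m,n}$ with $h_{m,n}\ge a$. Then
\[
w(V)\lesssim\sum_{h_{m,n}\ge a}c_{m-n}^p\,h_{m,n}^{-p}\lesssim a^{-p}\sum_\ell c_\ell^p .
\]
Outside $V$ only the terms with $h_{m,n}<a$ occur. Lemma \ref{lem:improving} gives $\|F_{m,n}\|_{L^r(w)}\lesssim h_{m,n}^{1-\vartheta}c_{m-n}^\vartheta$. By the inequalities of Minkowski and Jensen,
\[
\sum_m\Big\|\sum_{n:\,h_{m,n}<a}F_{m,n}\Big\|_{L^r(w)}^r\lesssim a^{r-p}\sum_{h_{m,n}<a}\Big(\frac{h_{m,n}}a\Big)^{1-\vartheta}c_{m-n}^p\lesssim a^{r-p}\sum_\ell c_\ell^p .
\]
Chebyshev's inequality now yields $w(\{\sup_m\sum_nF_{m,n}>a\})\lesssim a^{-p}\|f\|_{L^p(w)}^p$. This proves (ii).\qed

\end{document}
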